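\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Id{\mathrm{Id}}
\def\Hd{\mathcal{H}^{\mathrm{dif}}}
\def\Dd{\Delta^{\mathrm{dif}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Antipode of non-commutative formal diffeomorphisms:\\
a telescoping proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Brouder, Frabetti and Krattenthaler showed that composition of formal
power series gives rise to a Hopf algebra structure on the free
associative algebra, and they found a closed form for its antipode,
which is a non-commutative Lagrange inversion formula. We give a short,
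self-contained proof of these two results. The antipode formula is
obtained from one application of the binomial theorem, followed by one
telescoping sum. No trees, bijections or binomial summation formulae are
needed.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{\bf Introduction}

In \cite{BFK}, C.~Brouder, A.~Frabetti and Ch.~Krattenthaler introduced
a non-commutative analogue $\Hd$ of the Fa\`a di Bruno Hopf algebra.
Their main result says that $\Hd$ is indeed a Hopf algebra, and that the
coefficients of its antipode are explicit sums of products of binomial
coefficients (Theorems~2.11 and~2.14 of the arXiv version). The second
assertion is the harder one. They reduce it by induction to an
alternating binomial identity, which they settle by another induction and
two Chu--Vandermonde summations.

This antipode has since been studied several times. M.~Anshelevich,
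E.~G.~Effros and M.~Popa \cite{AEP} gave a cancellation-free expansion
over trees, J.-P.~Bultel \cite{Bultel} found a further combinatorial
interpretation, and A.~Frabetti and I.~P.~Shestakov \cite{FS} extended
the formula to the divisions in the loop of formal diffeomorphisms.

The simplest earlier proof known to us is due to J.-C.~Novelli and
J.-Y.~Thibon \cite[Secs.~5.3 and~6.2]{NT}. It has four steps. The
antipode is characterised by a non-linear functional equation, which
relies on the fact that an antipode reverses products. This equation is
solved by a sum over the Polish codes of plane trees without unary
vertices. The trees are then counted according to their skeleton, which
is what remains when the leaves are removed. Finally, the skeletons are
enumerated by means of the characterisation of the arity sequences of
plane trees.

The proof given here needs none of these steps. The antipode is
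determined by a triangular \emph{linear} equation, and we substitute the
claimed formula into it. By the binomial theorem, each term becomes a
difference of two terms, and the sum telescopes. Apart from the
definitions, the entire argument consists of Lemma~\ref{division} and the
computation \eqref{telescope}.

Some of the ideas have classical antecedents. The matrix of the powers of
a series is a standard tool for composition, cf.~\cite[Sec.~1.7]{Henrici}.
Polynomials built by alternately multiplying and truncating were used for
the reversion of series by R.~Bacher and B.~Lass \cite{BL}, and our
polynomials $P_\nu$ are of a similar kind. The way in which they cancel
is in the spirit of the kernel method, cf.~\cite{BMP}. What we contribute
is the resulting direct verification of the antipode formula.

In Section~\ref{hopf}, we define $\Hd$ and show that it is a Hopf
algebra. In Section~\ref{lagrange}, we prove the formula for the
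antipode. Section~\ref{relation}, on which the proofs do not depend,
connects our polynomials with the combinatorial descriptions of the
coefficients.


\section{Hopf algebra structure from the powers of a series}
\label{hopf}

In this section we recall the co-product of \cite{BFK}, and we read off
the Hopf algebra axioms from the powers of the generating series.

\subsection{Generating series and its powers}

Throughout, the variable $x$ commutes with all coefficients, and linear
maps are applied to power series coefficient by coefficient.

\begin{definition}
Let $\Hd=\C\langle a_1,a_2,\dots\rangle$ be the free associative algebra,
graded by $\deg a_n=n$. Put $a_0=1$ and
\[
A=A(x)=\sum_{n\ge0}a_nx^{n+1}\in\Hd[[x]].
\]
The algebra homomorphisms $\Dd:\Hd\to\Hd\otimes\Hd$ and
$\varepsilon:\Hd\to\C$ are defined on the generators by
\begin{equation}
\label{coproduct}
\Dd A=\sum_{n\ge0}a_n\otimes A^{n+1},\qquad \varepsilon(A)=x.
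\end{equation}
\end{definition}

In \cite{BFK}, the series $\Dd A$ is written as the coefficient of
$z^{-1}$ in $A(z)\otimes(z-A(x))^{-1}$. Expanding the geometric series
in $z^{-1}$ gives \eqref{coproduct}.

For $p,q\ge1$, let $c_{p,q}$ be the coefficient of $x^q$ in $A^p$. It
vanishes for $q<p$, and it is homogeneous of degree $q-p$ otherwise. The
generators are among these elements, since $a_n=c_{1,n+1}$.

\subsection{Co-associativity of the co-product}

\begin{theorem}[\cite{BFK}]
\label{Hopf}
With these operations, $\Hd$ is a graded connected Hopf algebra. It is
not commutative and not co-commutative.
\end{theorem}

\begin{proof}
We raise $\Dd A=\sum_j c_{1,j}\otimes A^j$ to the $p$-th power:
\[
\Dd(A^p)
=\sum_{j_1,\dots,j_p}c_{1,j_1}\cdots c_{1,j_p}\otimes A^{j_1+\dots+j_p}
=\sum_j c_{p,j}\otimes A^j.
\]
Also $\varepsilon(A^p)=x^p$. Taking coefficients of $x^q$, we obtain
\begin{equation}
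\label{matrix}
\Dd c_{p,q}=\sum_{j=p}^q c_{p,j}\otimes c_{j,q},\qquad
\varepsilon(c_{p,q})=\delta_{p,q}.
\end{equation}
Hence $(\Dd\otimes\Id)\Dd$ and $(\Id\otimes\Dd)\Dd$ both send $c_{p,q}$
to $\sum_{i,j}c_{p,i}\otimes c_{i,j}\otimes c_{j,q}$, while
$(\varepsilon\otimes\Id)\Dd$ and $(\Id\otimes\varepsilon)\Dd$ both fix
$c_{p,q}$. These maps are algebra homomorphisms, so $\Hd$ is a
bi-algebra. It is graded, by \eqref{matrix}, and its part of degree zero
is $\C$.

As in any graded connected bi-algebra, the $r$-th convolution power of
$\varepsilon(\cdot)1-\Id$ vanishes in degrees less than $r$. The sum $S$
of these powers over $r\ge0$ is therefore a two-sided convolution inverse
of $\Id$, that is, an antipode. Finally, $a_1a_2\ne a_2a_1$, and
\[
\Dd a_3=1\otimes a_3+a_1\otimes(2a_2+a_1^2)+3a_2\otimes a_1+a_3\otimes1
\]
contains $a_1\otimes a_1^2$ but not $a_1^2\otimes a_1$.
\end{proof}

\begin{remark}
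The first formula in \eqref{matrix} appears, in other notation, as
\cite[Cor.~2.10]{BFK}. The only point here is that it already expresses
co-associativity, so that no residue calculus is required.
\end{remark}


\section{Non-commutative Lagrange formula by telescoping}
\label{lagrange}

In this section we compute the antipode $S$ of $\Hd$. We first derive the
formula from an identity between polynomials in two commuting variables,
and then we prove that identity.

\subsection{Closed form of the antipode}

For positive integers $n_1,\dots,n_k$, set
\begin{equation}
\label{lambda}
\lambda(n_1,\dots,n_k)=
\sum_{\substack{m_1+\dots+m_k=k\\ m_1+\dots+m_h\ge h\ \ (1\le h<k)}}
\binom{n_1+1}{m_1}\cdots\binom{n_k+1}{m_k},
\end{equation}
where the $m_i$ are non-negative integers.

\begin{theorem}[\cite{BFK}]
\label{main}
For every $N\ge1$, we have
\begin{equation}
\label{antipode}
Sa_N=-a_N-\sum_{k=1}^{N-1}(-1)^k
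\sum_{\substack{n_1+\dots+n_{k+1}=N\\ n_1,\dots,n_{k+1}>0}}
\lambda(n_1,\dots,n_k)\,a_{n_1}\cdots a_{n_k}a_{n_{k+1}}.
\end{equation}
\end{theorem}

Below, $\nu=(n_1,\dots,n_k)$ runs over all finite sequences of positive
integers, including the empty one, and $n$ runs over the positive
integers. We write $\nu n=(n_1,\dots,n_k,n)$ and
\[
|\nu|=n_1+\dots+n_k,\qquad b_\nu=(-1)^ka_{n_1}\cdots a_{n_k},
\]
with $|\emptyset|=0$ and $b_\emptyset=\lambda(\emptyset)=1$. The
right-hand side of \eqref{antipode} is then
$\sum_{|\nu n|=N}\lambda(\nu)\,b_{\nu n}$.

\begin{proof}
By \eqref{coproduct}, the antipode axiom
$S\ast\Id=\varepsilon(\cdot)1$, applied to $A$, reads
\[
\sum_{N\ge1}(Sa_N)\,A^{N+1}=x-A.
\]
Since $A^{N+1}=x^{N+1}+O(x^{N+2})$, this equation determines
$Sa_1,Sa_2,\dots$ one after the other. It therefore suffices to show that
$\sum_{\nu,n}\lambda(\nu)\,b_{\nu n}A^{|\nu n|+1}=x-A$.

Lemma~\ref{division} below provides homogeneous polynomials
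$P_\nu\in\Z[x,y]$ of degree $|\nu|$, with $P_\emptyset=1$, such that
\begin{equation}
\label{key}
x^{n+1}P_\nu=\lambda(\nu)\,y^{|\nu n|+1}+(x-y)P_{\nu n}.
\end{equation}
As $A$ commutes with $x$, we may put $y=A$. Moreover,
$b_{\nu n}=-b_\nu a_n$ gives $\sum_n b_{\nu n}x^{n+1}=b_\nu(x-A)$. Thus
\begin{equation}
\label{telescope}
\begin{aligned}
\sum_{\nu,n}\lambda(\nu)\,b_{\nu n}A^{|\nu n|+1}
&=\sum_{\nu,n}b_{\nu n}\,x^{n+1}P_\nu(x,A)
 -\sum_{\nu,n}b_{\nu n}(x-A)P_{\nu n}(x,A)\\
&=\sum_{\nu}b_\nu(x-A)P_\nu(x,A)
 -\sum_{\nu\ne\emptyset}b_\nu(x-A)P_\nu(x,A)\\
&=x-A.
\end{aligned}
\end{equation}
The terms indexed by $(\nu,n)$ are divisible by $x^{|\nu n|+1}$, so only
finitely many of them contribute to each power of $x$, and the
rearrangements are legitimate.
\end{proof}

\subsection{Division by $x-y$}

The polynomials $P_\nu$ come from \eqref{lambda}, by relaxing the
condition $m_1+\dots+m_k=k$ to an inequality and recording the excess.

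\begin{lemma}
\label{division}
For $\nu=(n_1,\dots,n_k)$, let
\[
P_\nu(x,y)=
\sum_{m_1+\dots+m_h\ge h\ \ (1\le h\le k)}
\binom{n_1+1}{m_1}\cdots\binom{n_k+1}{m_k}
(x-y)^{M-k}\,y^{|\nu|+k-M},
\]
where $0\le m_i\le n_i+1$ and $M=m_1+\dots+m_k$. Then $P_\nu$ is a
homogeneous polynomial of degree $|\nu|$, we have $P_\emptyset=1$, and
\eqref{key} holds for all $\nu$ and $n$.
\end{lemma}

\begin{proof}
The first two assertions are clear, because $k\le M\le|\nu|+k$. We
multiply $P_\nu$ by
\[
x^{n+1}=\sum_{m=0}^{n+1}\binom{n+1}{m}(x-y)^m\,y^{n+1-m}.
\]
The terms with $M+m\ge k+1$ add up to $(x-y)P_{\nu n}$, by the definition
of $P_{\nu n}$. Since $M\ge k$, the remaining terms are those with $M=k$
and $m=0$. By \eqref{lambda}, they add up to
$\lambda(\nu)\,y^{|\nu n|+1}$.
\end{proof}

This completes the proof of Theorem~\ref{main}. In words, when
$x^{n+1}P_\nu$ is divided by $x-y$, the quotient is the next polynomial,
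and the remainder gives the coefficient of the antipode. For example,
\begin{align*}
x^2&=y^2+(x-y)(x+y),\\
x^2(x+y)&=2y^3+(x-y)(x^2+2xy+2y^2),\\
x^2(x^2+2xy+2y^2)&=5y^4+(x-y)(x^3+3x^2y+5xy^2+5y^3),
\end{align*}
and the remainders account for the terms $-a_1$, $2a_1^2$ and $-5a_1^3$
of $Sa_1$, $Sa_2$ and $Sa_3$.

\begin{remark}
If $y$ is kept as a second central variable, the same computation yields
\[
x-(SA)(y)=\Big(\sum_\nu b_\nu P_\nu(x,y)\Big)\big(A(x)-y\big).
\]
So $(SA)(y)$ is the remainder of $x$ under division by the ``kernel''
$A(x)-y$, and the $P_\nu$ are, up to sign, the coefficients of the
quotient. This explains why they occur.
\end{remark}


\section{Relation with trees and lattice points}
\label{relation}

The binomial coefficients in \eqref{lambda} arise from expanding $P_\nu$
in powers of $x-y$. In the proof of \cite{NT}, the same indices
$m_1,\dots,m_k$ are the arities in the skeleton of a tree. If we expand
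$P_\nu$ in powers of $x$ instead, we obtain a second description of the
coefficients.

\begin{proposition}
The number $\lambda(n_1,\dots,n_k)$ counts the sequences of integers
$0\le j_1\le\dots\le j_k$ such that $j_h\le n_1+\dots+n_h$ for all $h$.
\end{proposition}

\begin{proof}
Put $y=1$ in \eqref{key}. Setting also $x=1$ gives
$\lambda(\nu)=P_\nu(1,1)$. Hence $P_{\nu n}(x,1)$ is the image of
$P_\nu(x,1)$ under the linear map
\[
x^i\longmapsto\frac{x^{i+n+1}-1}{x-1}=1+x+\dots+x^{i+n}.
\]
It follows that $P_\nu(x,1)=\sum x^{i_k}$, where the sum is over all
sequences with $i_0=0$ and $0\le i_h\le i_{h-1}+n_h$ for $1\le h\le k$.
Now set $x=1$ and $j_h=n_1+\dots+n_h-i_h$.
\end{proof}

This description is not new in substance. It is equivalent to the tree
count of \cite{NT}, with $j_h$ the number of leaves that precede the
$(h+1)$-st internal vertex in prefix order. The vectors
$(j_1,j_2-j_1,\dots,j_k-j_{k-1})$ are the lattice points of the polytope
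$\Pi_k(n_1,\dots,n_k)$ of J.~Pitman and R.~P.~Stanley \cite{PS}.


\end{document}
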